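# The exact complexity of first-order t-norm logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the first-order logics of continuous t-norms by the complexity of their tautologies. Up to isomorphism, exactly three continuous t-norms have an arithmetical logic: the Gödel t-norm G, the Łukasiewicz t-norm Ł, and the ordinal sum G⊕Ł. Every other one has a $\Pi^1_1$-hard logic, already in the monadic fragment. This settles the cases left open by Montagna in 2005. It also shows that the standard tautologies of first-order product logic, BL and SBL are $\Pi^1_1$-complete. For ΠMTL and WCMTL, the logics of cancellative and weakly cancellative left-continuous t-norms, the standard tautologies are $\Pi^1_2$-complete. We obtain the corresponding results for satisfiability, and show that continuous t-norms have continuum many first-order logics.

## 1. Introduction

All t-norms in this paper are left-continuous. A t-norm $*$ has the residuum $x\to y=\max\{z: x*z\le y\}$.

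Formulas are built with $\&,\to,\wedge,\vee,0,\forall,\exists$ from countably many predicate and function symbols of each arity, without equality. We write $\neg\varphi$ for $\varphi\to0$, and $\varphi\leftrightarrow\psi$ for $(\varphi\to\psi)\wedge(\psi\to\varphi)$. In a *structure over* $*$, predicates take values in $[0,1]$, the connectives are interpreted by $*,\to,\min,\max$, and the quantifiers by $\inf$ and $\sup$. The value of $\varphi$ is $\|\varphi\|$. A sentence is *monadic* if it has only unary predicates and no function symbols or constants.

Let $K$ be a nonempty class of t-norms, taken up to isomorphism. We consider four sets of sentences:

- $\mathrm{TAUT}(K)$: value $1$ in every structure over every member of $K$;
- $\mathrm{SAT}(K)$: value $1$ in some structure over some member of $K$;
- $\mathrm{TAUT}^+(K)$ and $\mathrm{SAT}^+(K)$: the same, with "positive value" in place of "value $1$".

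The standard semantics of the following logics are given by these classes.

| Logic | Class of t-norms |
|---|---|
| product logic | the product t-norm Π |
| BL | all continuous t-norms |
| SBL | continuous t-norms without zero divisors |
| ΠMTL | cancellative: $x*z=y*z$ and $z\ne0$ imply $x=y$ |
| WCMTL | weakly cancellative: $x*z=y*z\neq0$ implies $x=y$ |

Hardness always refers to computable many-one reductions.

### Previous results

The problem of locating these sets goes back to Hájek [7]. It is surveyed in [8, 9]. The strongest results known to us are the following.

- TAUT(G) is $\Sigma_1$-complete (see [7]). TAUT(Ł) is $\Pi_2$-complete (Ragaz [16]; see also [6]).
- The standard tautologies of product logic, BL and SBL are not arithmetical, and neither are their satisfiable sentences (Hájek and Montagna; see [7, 9, 13]).
- Montagna [14] proved that, for a class $K$ of continuous t-norms, $\mathrm{TAUT}(K)$ is computably enumerable only for $K=\{\mathrm G\}$, and is non-arithmetical with finitely many possible exceptions. The t-norms left undecided are G⊕Ł, Ł⊕G, Ł⊕Ł and Ł⊕G⊕Ł.
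- For ΠMTL and WCMTL, the general results of [3, 15] give lower bounds at the first level of the arithmetical hierarchy.
- Monadic Gödel logic is undecidable [2]. So are the monadic logics of classes of continuous t-norms, with finitely many possible exceptions [14]. We understand that F. Bou has announced undecidability for monadic Łukasiewicz and product logic.

Two more recent results are related. The Gödel logic on the truth-value set $\{0\}\cup\{1/n:n\ge1\}$ is $\Pi^1_1$-complete [1]. The logic of all continuous t-norms has a complete infinitary calculus [4].

### New results

Call G, Ł and G⊕Ł *tame*, and every other continuous t-norm *wild*. In G⊕Ł the Gödel summand is the lower one.

The notion of a $\Sigma^1_1$ class of t-norms is defined in Section 2. It covers the classes for product logic, BL and SBL, and each single finite ordinal sum of copies of G, Ł and Π.

**Theorem A.** Let $K$ be a nonempty class of continuous t-norms.

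| $K$ | $\mathrm{TAUT}(K)$ | Monadic part |
|---|---|---|
| {G} | $\Sigma_1$-complete | $\Sigma_1$-complete |
| {Ł} | $\Pi_2$-complete | $\Pi_1$-complete |
| {G, Ł} | $\Pi_2$-complete | complete for differences of $\Sigma_1$ sets |
| contains G⊕Ł, all members tame | $\Pi_2$-complete | $\Pi_2$-complete |
| contains a wild t-norm | $\Pi^1_1$-hard | $\Pi^1_1$-hard |

In the last row both sets are $\Pi^1_1$-complete if $K$ is $\Sigma^1_1$.

We claim no novelty for the first two rows. The last two rows decide all of Montagna's remaining cases, and replace "not arithmetical" by an exact degree for product logic, BL and SBL.

Say that a continuous t-norm *begins with* G (respectively Ł) if, for some idempotent $d>0$, its restriction to $[0,d]$ is isomorphic to G (respectively Ł).

**Theorem B.** Let $K$ be a nonempty class of continuous t-norms.

1. If every member begins with G or Ł, then $\mathrm{SAT}(K)$ is $\Pi_1$, $\mathrm{TAUT}^+(K)$ is $\Sigma_1$, and $\mathrm{SAT}^+(K)$ is $\Sigma_2$.
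2. Otherwise $\mathrm{SAT}(K)$ and $\mathrm{SAT}^+(K)$ are $\Sigma^1_1$-hard and $\mathrm{TAUT}^+(K)$ is $\Pi^1_1$-hard, already for monadic sentences. They are complete for these classes if $K$ is $\Sigma^1_1$.

Part 1 is essentially due to Hájek (see [8, 9]). We include a proof to make the dichotomy self-contained.

**Theorem C.** Let $K$ be the class of cancellative t-norms or the class of weakly cancellative t-norms. Then $\mathrm{TAUT}(K)$ and $\mathrm{TAUT}^+(K)$ are $\Pi^1_2$-complete, and $\mathrm{SAT}(K)$ and $\mathrm{SAT}^+(K)$ are $\Sigma^1_2$-complete. The same holds for their monadic parts.

The theorems of an effectively presented calculus with $\omega$-rules form a $\Pi^1_1$ set. So the completeness theorem of [4] has no analogue for ΠMTL or WCMTL.

**Theorem D.** There is a computable sequence $(\chi_n)$ of monadic one-variable sentences such that, for every $Y\subseteq\mathbb N$, some continuous t-norm $*$ satisfies $\{n:\chi_n\in\mathrm{TAUT}(*)\}=Y$.

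Thus continuous t-norms have continuum many first-order logics, although they have only countably many propositional ones [5]. In particular, the definability hypothesis in the upper bound of Theorem A cannot be dropped.

### Method

Our starting point is an idea of Lai and Zhang [12] from enriched category theory. They decide when completely distributive $[0,1]$-categories are continuous by locating the jumps of the residuum in the ordinal sum decomposition, and testing a jump against a family that approaches an idempotent without reaching it. Their counterexample is G⊕Ł.

The position of the jumps also governs complexity. Theorem A says that *the logic of a continuous t-norm is arithmetical if and only if its residuum is continuous on $[p,q]^2$ for every Archimedean summand $[p,q]$.* A jump inside such a square lets a sentence control an infinite sequence approaching an endpoint (Section 4). The Lai–Zhang jump of G⊕Ł is approached from the Gödel side, and it is compatible with a compactness argument (Section 5). Their test for a Łukasiewicz summand, $(x\to p)>p$, is used in Theorem D.

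Two other ideas have antecedents. Hájek and Montagna [7, 13, 14] used Archimedean summands to isolate the standard integers. Comparison of truth values is used to code relations in monadic Gödel logic [2].

## 2. Preliminaries

### Blocks

We use the Mostert–Shields theorem [11] in the following form. The non-idempotents of a continuous t-norm form a disjoint union of open intervals $(p,q)$ with idempotent endpoints. We call each $[p,q]$ a *block*. For each block there is a decreasing bijection $g:[p,q]\to[0,\ell]$ such that
$$g(x*y)=\min(g(x)+g(y),\ell).$$
Here $\ell=1$ (a *Łukasiewicz block*) or $\ell=\infty$ (a *product block*). If $x,y$ lie in no common block, then $x*y=\min(x,y)$.

The following facts are direct consequences.

- **(F1)** $x*y<\min(x,y)$ if and only if $x$ and $y$ are interior to the same block.
- **(F2)** Let $y<x$. If both lie in one block, then so does $x\to y$, and $g(x\to y)=g(y)-g(x)$. Otherwise $(x\to y)=y$.
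- **(F3)** If $d$ is idempotent and $y<\min(x,d)$, then $(x\to y)<d$.

A continuous t-norm is tame exactly when each of its blocks is a Łukasiewicz block with right endpoint $1$. Hence a wild t-norm has a product block or a block $[p,q]$ with $q<1$.

### Analytical upper bounds

Since $\neg x=1$ exactly when $x=0$, we have
$$\varphi\in\mathrm{TAUT}^+(K)\iff\neg\varphi\notin\mathrm{SAT}(K),\qquad
\varphi\in\mathrm{SAT}^+(K)\iff\neg\varphi\notin\mathrm{TAUT}(K).\tag{1}$$

For $X\subseteq(\mathbb Q\cap[0,1])^3$ put
$$x*_Xy=\sup\{q:(r,s,q)\in X,\ r\le x,\ s\le y\},$$
where $\sup\emptyset=0$. By left-continuity, every t-norm $*$ equals $*_X$ for $X=\{(r,s,q):q<r*s\}$. Call a class $\Sigma^1_n$ if, up to isomorphism, it is $\{*_X:X\in\mathcal X\}$ for a lightface $\Sigma^1_n$ set $\mathcal X$.

The condition "$*_X$ is a continuous t-norm" is arithmetical in $X$. Indeed, $*_X$ is monotone, so it suffices to require uniform continuity and the t-norm laws at rational arguments. Absence of zero divisors is also arithmetical, and finite ordinal sums have computable copies.

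The condition "$*_X$ is a (weakly) cancellative left-continuous t-norm" is $\Pi^1_1$, by universal quantification over real arguments. So the two classes in Theorem C are $\Sigma^1_2$.

**Lemma 1.** If $K$ is $\Sigma^1_n$, where $n\ge1$, then $\mathrm{SAT}(K)$ and $\mathrm{SAT}^+(K)$ are $\Sigma^1_n$, and $\mathrm{TAUT}(K)$ and $\mathrm{TAUT}^+(K)$ are $\Pi^1_n$.

*Proof.* Every structure has a countable substructure in which formulas keep their values: close a point under the functions and under witnesses to within $1/k$, for all $k$ and all quantified formulas.

A structure on a subset of $\mathbb N$, together with a table of the values of all formulas at all tuples, is coded by one real. Correctness of the table is arithmetical in this real and $X$. Hence "$\varphi$ takes the value $1$ somewhere" and "$\varphi$ takes a value below $1$ somewhere" are $\Sigma^1_n$. Now use (1). ∎

### Three classical reductions

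Classical sentences below have equality and a finite relational vocabulary containing a distinguished binary symbol $\prec$. Functions are represented by their graphs. We use the standard normal forms of [17].

**Lemma 2.** In each case there is a computable sequence $(\sigma_e)$ of classical sentences with the stated properties.

**(a)** Let $Y$ be $\Sigma^1_1$. In every model of $\sigma_e$, the relation $\prec$ linearly orders the domain, with a least and no greatest element. There is a model of order type $\omega$ if and only if $e\in Y$.

**(b)** Let $Y$ be $\Sigma^1_2$. In every model of $\sigma_e$, the relation $\prec$ linearly orders the domain. There is a model in which the converse $\succ$ is a well-order if and only if $e\in Y$. In that case there is a countable one.

**(c)** Let $Y$ be $\Sigma_2$. In every model of $\sigma_e$, the relation $\prec$ linearly orders its field. There is a model in which this field is finite if and only if $e\in Y$. In that case there is a countable one.

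*Proof.* (a) Write $e\in Y\iff\exists X\,(\mathbb N\models\alpha(e,X))$ with $\alpha$ arithmetical. Let $\sigma_e$ say that $\prec$ is a linear order with a least element and immediate successors, that $+$ and $\times$ satisfy their recursion equations, and that $\alpha(e,X)$ holds. In a model of type $\omega$ the arithmetic is standard.

(b) There is an arithmetical $\alpha$ such that $e\in Y$ if and only if, for some $X$, the relation $\{(m,n):\alpha(e,X,m,n)\}$ is well-founded. Write $\sqsubset$ for $\succ$. Let $\sigma_e$ say the following.

- $\sqsubset$ is a linear order with a least element, immediate successors, and a first limit element $\lambda$.
- The elements below $\lambda$ carry operations $+,\times$ satisfying the recursion equations.
- A function $F$ satisfies $F(m)\sqsubset F(n)$ whenever $\alpha(e,X,m,n)$ holds in this initial segment.

If $\sqsubset$ is a well-order, the segment is $\mathbb N$ and $F$ witnesses well-foundedness. Conversely, if $e\in Y$, use a sufficiently large countable limit ordinal and a rank function.

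(c) Write $e\in Y\iff\exists n\forall m\,\delta(e,n,m)$ with $\delta$ bounded. Let $\sigma_e$ consist of the finite theory $\mathrm{PA}^-$ of nonnegative parts of discretely ordered rings, together with the statement: for some $n$, $\forall m\,\delta(e,n,m)$ holds and $\prec$ is the restriction of $<$ to $[0,n]$. If the field of $\prec$ is finite, then $n$ is standard, and absoluteness of bounded formulas gives $e\in Y$. Conversely, use the standard model. ∎

## 3. A monadic simulation of classical logic

This section applies to all t-norms. Fix a propositional formula $N(u,v)$. We will use
$$N_1(u,v)=((v\,\&\,v)\to u)\vee(u\to(u\,\&\,v)),\qquad N_2(u,v)=(v\to u)\vee\neg u .$$

Let $c<1$, and let $\mathfrak A$ be a classical structure with domain $A$.

- A *$c$-labelling* of $\mathfrak A$ is a family $(u_a)_{a\in A}$ in $[0,1]$ with $N(u_a,u_b)\le c$ whenever $a\prec b$.
- A family $(v_a)_{a\in A}$ in $[0,1]$ is *$c$-separated* if $(v_a\leftrightarrow v_b)\le c$ whenever $a\ne b$.

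Both $N_1(u,v)$ and $N_2(u,v)$ are at least $v\to u$. So for these two formulas:
$$\text{if }\prec\text{ linearly orders }A\text{, then every }c\text{-labelling is }c\text{-separated.}\tag{2}$$

Given a classical sentence $\sigma$, form $\sigma'$ as follows. Replace equality by a new binary symbol $E$ and conjoin the axioms saying that $E$ is a congruence. Relativize the result to a new unary symbol $D$ and conjoin $\exists x\,Dx$. Finally, pass to negation normal form. Let $\mathcal R$ be the vocabulary of $\sigma'$.

Take unary predicates $S,C,P,Q$, and unary predicates $T_R,T_{R,1},\dots,T_{R,k}$ for each $k$-ary $R\in\mathcal R\setminus\{D\}$. With fresh variables $w,z$, put
$$\theta_D(w,x)=Sw\leftrightarrow Sx,$$
$$\theta_R(w,\bar x)=\exists z\Big[\theta_D(w,z)\wedge T_Rz\wedge\bigwedge_{j=1}^k\big(\theta_D(w,x_j)\wedge(T_{R,j}z\leftrightarrow Qx_j)\big)\Big].$$

For $\rho$ in negation normal form, obtain $\rho^\circ$ by replacing each positive literal $R\bar x$ with $\theta_R(w,\bar x)$, and each negative literal $\neg R\bar x$ with $\theta_R(w,\bar x)\to Cw$. The symbols $\wedge,\vee,\forall,\exists$ are unchanged. Define
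$$\beta(w)=\bigvee_{R\in\mathcal R}\exists\bar x\,\big[\theta_R(w,\bar x)\wedge(\theta_R(w,\bar x)\to Cw)\big]\ \vee\ \exists x\exists y\,\big[\theta_\prec(w,x,y)\wedge N(Px,Py)\big],$$
$$\Phi_N(\sigma)=\forall w\,\big((\sigma')^\circ\to\beta(w)\big).$$
This sentence is monadic and computable from $\sigma$.

**Lemma 3.** If $\|\Phi_N(\sigma)\|<1$ in some structure over $*$, then, for some $t<1$, some model of $\sigma$ has a $t$-labelling over $*$.

*Proof.* Choose $w$ with $\|(\sigma')^\circ\|>\|\beta(w)\|$, and put $t=\|\beta(w)\|$. Then $t<1$. Define a classical structure on the same domain by declaring $R\bar x$ true when $\|\theta_R(w,\bar x)\|>t$.

We show by induction that $\|\rho^\circ\|>t$ implies that $\rho$ is true. For positive literals this is the definition. For negative literals, the definition of $\beta$ gives
$$\min(\|\theta_R\|,\|\theta_R\to Cw\|)\le t,$$
so $\|\theta_R\to Cw\|>t$ forces $\|\theta_R\|\le t$. For the inductive steps, a minimum or infimum above $t$ has all its terms above $t$, and a maximum or supremum above $t$ has some term above $t$.

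Hence $\sigma'$ is true. Restrict to $D$ and factor by $E$ to get a model of $\sigma$. Label each class by the value of $P$ at a chosen representative. If representatives satisfy $x\prec y$, then $\|\theta_\prec(w,x,y)\|>t$. The last disjunct of $\beta$ then gives $\|N(Px,Py)\|\le t$. ∎

**Lemma 4.** Fix $*$ and a nonempty countable set $I$. Suppose that for each $i\in I$ we have:

- a number $c_i<1$;
- a countable model $\mathfrak A_i$ of $\sigma$, with a $c_i$-labelling $(u^i_a)$ and a $c_i$-separated family $(v^i_a)$;
- a number $s_i\in[0,1]$, where $(s_i\leftrightarrow s_k)\le c_i$ for all $k\ne i$.

Then $\|\Phi_N(\sigma)\|\le\inf_i c_i$ in some structure over $*$.

The last hypothesis is vacuous when $I$ is a singleton.

*Proof.* Use the domain $I\times\mathbb N$, and call $\{i\}\times\mathbb N$ *slice $i$*. Choose a surjection $x\mapsto\hat x$ from slice $i$ onto $A_i$. On slice $i$ put
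$$Sx=s_i,\qquad Cx=c_i,\qquad Px=u^i_{\hat x},\qquad Qx=v^i_{\hat x}.$$

Interpret $E$ in $\mathfrak A_i$ as equality, and let $R\ne D$. If $R^{\mathfrak A_i}$ is empty, let $T_R$ and all $T_{R,j}$ be $0$ on slice $i$. Otherwise, map slice $i$ onto $R^{\mathfrak A_i}$. If $z$ is mapped to $(a_1,\dots,a_k)$, put $T_Rz=1$ and $T_{R,j}z=v^i_{a_j}$.

Fix $w$ in slice $i$. Then $\theta_D(w,x)$ has value $1$ for $x$ in slice $i$, and value at most $c_i$ elsewhere. By separation, $\theta_R(w,\bar x)$ has value $1$ if all $x_j$ lie in slice $i$ and $(\hat x_1,\dots,\hat x_k)\in R^{\mathfrak A_i}$. It has value at most $c_i$ otherwise.

The classical structure defined by the conditions $\|\theta_R\|=1$, for $R\in\mathcal R$, therefore satisfies $\sigma'$. The translation of each true literal has value $1$, so induction gives $\|(\sigma')^\circ\|=1$.

Every disjunct of $\beta(w)$ has value at most $c_i$. Indeed, $\|\theta_R\|=1$ gives $\|\theta_R\to Cw\|=c_i$, and $\|\theta_\prec(w,x,y)\|=1$ gives $\|N(Px,Py)\|\le c_i$. Hence $\|\Phi_N(\sigma)\|\le c_i$ for every $i$. ∎

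We also need a non-monadic variant $\Phi'_N(\sigma)$, obtained by taking $\theta_R(w,\bar x)$ to be the atom $R\bar x$ for every $R\in\mathcal R$. Lemma 3 holds for it with the same proof. Conversely, a $c$-labelled model of $\sigma$ gives $\|\Phi'_N(\sigma)\|\le c$, with no need for a separated family. To see this, interpret the relations with values in $\{0,1\}$, with $D$ total and $E$ equality, and put $Cx=c$ and $Px=u_x$.

## 4. Lower bounds for continuous t-norms

In this section $*$ is continuous and $N=N_1$. A *$c$-chain* is a linear order with a $c$-labelling, where $c<1$.

**Lemma 5.**

1. In a $c$-chain, only finitely many elements lie between any two elements.
2. If $*$ is tame, every $c$-chain is finite.
3. If $*$ has a block $[p,q]$, every finite linear order can be made a $c$-chain for some $c<1$. If moreover $q<1$, there is a $q$-chain of type $\omega$.
4. If $[p,q]$ is a product block and $c\in(p,q)$, there is a $c$-chain of type $\omega^*$, the reverse of $\omega$.

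*Proof.* We have $N(u,v)<1$ if and only if $u*v<u<v*v$. By (F1), this holds if and only if $u,v$ are interior to one block and $g(u)>2g(v)$. In that case (F2) shows that $N(u,v)$ lies in this block, and
$$g(N(u,v))=\min\{g(u)-2g(v),\ g(v),\ \ell-g(u)\}>0.\tag{3}$$

(1) If $a\prec b$ and at least $k$ elements lie between them, then $g(u_a)>2^{k+1}g(u_b)$. Since $g(u_a)<\infty$ and $g(u_b)>0$, this bounds $k$.

(2) Let $a_0\prec\dots\prec a_k$ with $k\ge1$. The labels lie in the unique block $[p,1]$, which is a Łukasiewicz block. Then $p\le c<1$, so $g(c)>0$. By (3), $g(u_{a_k})\ge g(c)$. Hence $1>g(u_{a_0})>2^kg(c)$, which bounds $k$.

(3) Put $u_n=g^{-1}(3^{-n-1})$. By equation (3), $N(u_m,u_n)<q$ whenever $m<n$. Both assertions follow.

(4) Put $u_n=g^{-1}(3^ng(c))$. For $m>n$, equation (3) gives $g(N(u_m,u_n))\ge g(c)$. ∎

**Proposition 6.** Let $Y$ be $\Sigma^1_1$. There is a computable sequence $(\Phi_e)$ of monadic sentences with the following properties.

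1. If $e\notin Y$, then $\Phi_e$ is a tautology of every continuous t-norm.
2. If $e\in Y$ and $*$ is wild, then $\Phi_e$ takes a value below $1$ over $*$.
3. If $e\in Y$ and $*$ begins with neither G nor Ł, then $\Phi_e$ takes the value $0$ over $*$.

*Proof.* Take $\sigma_e$ from Lemma 2(a). Let $\sigma_e^{\rm op}$ be obtained by reversing $\prec$, and put $\Phi_e=\Phi_N(\sigma_e\vee\sigma_e^{\rm op})$.

(1) Suppose that $\Phi_e$ takes a value below $1$. By Lemmas 3 and 5(1), and after reversing the order if necessary, $\sigma_e$ has a model in which all bounded intervals are finite. This order has a least and no greatest element, so its type is $\omega$. Hence $e\in Y$.

(2) If $e\in Y$, then $\sigma_e\vee\sigma_e^{\rm op}$ has models of both types $\omega$ and $\omega^*$. By Lemma 5(3) or 5(4), one of them has a $c$-labelling for some $c<1$. Apply statement (2) of Section 3, and Lemma 4 with $I$ a singleton.

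(3) We apply Lemma 4 with $I=\mathbb N$ and $c_i\to0$. The labellings again serve as the separated families. There are two cases.

*There is a block $[0,q]$.* It must be a product block. Put $c_i=g^{-1}(2^i)$ and $s_i=g^{-1}(2^{i+1})$. For $k\ne i$,
$$g(s_i\leftrightarrow s_k)=|2^{i+1}-2^{k+1}|\ge2^i,$$
so $(s_i\leftrightarrow s_k)\le c_i$. Lemma 5(4) supplies the labellings.

*No block has left endpoint $0$.* Since $*$ does not begin with G, non-idempotents accumulate at $0$. A non-idempotent below $\varepsilon$ lies in a block with left endpoint $p\in(0,\varepsilon)$. A non-idempotent below $p$ lies in a block with right endpoint at most $p$. So there are blocks whose right endpoints $q_i<1$ decrease strictly to $0$. Put $c_i=s_i=q_i$. Then $(s_i\leftrightarrow s_k)=\min(q_i,q_k)\le c_i$ for $k\ne i$. Lemma 5(3) supplies the labellings. ∎

Take $Y$ to be $\Sigma^1_1$-complete. Parts 1 and 2, with Lemma 1, prove the last row of Theorem A. Under the hypothesis of Theorem B(2), parts 1 and 3 give
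$$e\in Y\iff\neg\Phi_e\in\mathrm{SAT}(K)\iff\neg\Phi_e\in\mathrm{SAT}^+(K)\iff\Phi_e\notin\mathrm{TAUT}^+(K).$$
Together with Lemma 1, this proves Theorem B(2).

**Proposition 7.** The lower bounds in the first four rows of Theorem A hold.

*Proof.* Let all members of $K$ be tame.

*The $\Pi_2$ bounds.* Let $Y$ be $\Sigma_2$-complete, and take $\sigma_e$ from Lemma 2(c). If $e\notin Y$, then $\Phi_N(\sigma_e)$ and $\Phi'_N(\sigma_e)$ are tautologies of all tame t-norms, by Lemmas 3 and 5(2).

If $e\in Y$, take a countable model in which $\prec$ has finite field. Over Ł, and over G⊕Ł, it has a $c$-labelling for some $c<1$, by Lemma 5(3). So $\Phi'_N(\sigma_e)$ is a tautology of neither. This proves that $\mathrm{TAUT}(K)$ is $\Pi_2$-hard for $K\neq\{\mathrm G\}$.

Over G⊕Ł, with block $[p,1]$, we may increase $c$ so that $p\le c<1$. Any family of distinct points of $[0,p]$ is then $c$-separated. By Lemma 4, the monadic sentence $\Phi_N(\sigma_e)$ is not a tautology of G⊕Ł. This gives the monadic bound in the fourth row.

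*The remaining bounds.* For classical sentences $\sigma,\tau$ not mentioning $\prec$, put
$$\Gamma_\sigma=\Phi_N(\sigma\wedge\text{“}\prec\text{ is empty”}),\qquad
\Delta_\tau=\Phi_N(\tau\wedge\text{“}\prec\text{ linearly orders the domain”}).$$

If $\sigma$ is unsatisfiable, then $\Gamma_\sigma$ is a tautology of every t-norm, by Lemma 3. Otherwise it fails over G, by Lemma 4 with $c=\frac12$ and distinct values $v_a\le\frac12$.

If $\tau$ has no finite model, then $\Delta_\tau$ is a tautology of every tame t-norm, by Lemmas 3 and 5(2). Otherwise it fails over Ł, by Lemmas 5(3) and 4.

Unsatisfiability is $\Sigma_1$-complete (Church and Turing), and finite unsatisfiability is $\Pi_1$-complete (Trakhtenbrot). So $\Gamma_\sigma$, $\Delta_\tau$ and $\Gamma_\sigma\wedge\Delta_\tau$ give the required reductions for {G}, {Ł} and {G, Ł}, respectively. ∎

## 5. Arithmetical upper bounds

For $s\in\{0,\frac12,1\}$ define
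$$x*_sy=\begin{cases}\max(x+y-1,s)&\text{if }x,y\ge s,\\ \min(x,y)&\text{otherwise.}\end{cases}$$
These t-norms are Ł, G⊕Ł and G, respectively. Their residua are
$$x\to_sy=\begin{cases}1&\text{if }x\le y,\\ 1-x+y&\text{if }s\le y<x,\\ y&\text{if }y<\min(x,s).\end{cases}$$
The same formulas define operations on the unit interval $[0,1]_F$ of any ordered field $F$.

For $s=\frac12$, the standard-part map need not preserve $\to_s$, because of the jumps on the Gödel side. The remedy is to take standard parts only above $s$, and to re-embed the Gödel part injectively.

**Lemma 8.** Let $F$ be a countable ordered field. There is a monotone map $h:[0,1]_F\to[0,1]$ that preserves $0$, $1$, $*_s$, $\to_s$, and all existing suprema and infima of nonempty sets. It is injective on $[0,s]_F$ and fixes the rationals in $[s,1]$.

*Proof.* On $[0,s]_F$, let $h$ be an order isomorphism onto $\mathbb Q\cap[0,s]$. For $s>0$ this exists by Cantor's theorem on countable dense orders. On $[s,1]_F$, let $h$ be the standard part. The two definitions agree at $s$. The map is monotone, and $h(x)<s$ if and only if $x<s$.

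On $[s,1]_F$ the operations are $\max(x+y-1,s)$ and $\min(1,1-x+y)$, which commute with standard parts. If $\min(x,y)<s$, then $h$ preserves and reflects the order between $x$ and $y$. The same cases of the definitions therefore apply to $(x,y)$ and to $(h(x),h(y))$. So both operations are preserved.

Let $m=\sup Z$. If $m\le s$, then $h(m)$ is the supremum of $h(Z)$ in $\mathbb Q\cap[0,s]$, and hence in $\mathbb R$. If $m>s$, then for each $n$ some $z\in Z$ exceeds $\max(s,m-1/n)$, and $h(z)\ge h(m)-1/n$.

Let $m=\inf Z$. If $m<s$, then $m$ is also the infimum of the nonempty set $Z\cap[0,s)_F$, and we use the order isomorphism. If $m\ge s$, then for each $n$ some $z\in Z$ lies in $[m,m+1/n)$, and $h(z)\le h(m)+1/n$. ∎

**Proposition 9.** For each tame t-norm, TAUT is $\Pi_2$ and SAT is $\Pi_1$. Moreover, TAUT(G) is $\Sigma_1$, and the monadic part of TAUT(Ł) is $\Pi_1$.

*Proof.* Given $s$ and a sentence $\varphi$, form a finite classical two-sorted theory $T_\varphi$. The first sort carries the function symbols of $\varphi$. The second sort is an ordered field. For each predicate $P$ of $\varphi$ there is a function $f_P$, and for each subformula $\psi$ there is a function $f_\psi$ of its free variables. These functions go from the first sort to the unit interval of the field. The axioms are the truth conditions:

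- $f_{P(\bar t)}=f_P(\bar t)$ for atomic subformulas;
- connectives are computed by $*_s,\to_s,\min,\max,0$;
- quantifiers are computed as least upper bounds and greatest lower bounds.

All of these are first-order statements.

Every structure over $*_s$ gives a model of $T_\varphi$ with field $\mathbb R$. Conversely, take a countable model of $T_\varphi$, and interpret each $P$ by $h\circ f_P$, with $h$ from Lemma 8. By induction, $\|\psi\|=h\circ f_\psi$ for every subformula $\psi$. By the completeness and Löwenheim–Skolem theorems:

- $\varphi\in\mathrm{SAT}(*_s)$ if and only if $T_\varphi\cup\{f_\varphi=1\}$ is consistent.
- For $s<1$, $\varphi\notin\mathrm{TAUT}(*_s)$ if and only if $T_\varphi\cup\{f_\varphi\le r\}$ is consistent for some rational $r\in[s,1)$.
- For $s=1$, $\varphi\notin\mathrm{TAUT}(*_s)$ if and only if $T_\varphi\cup\{f_\varphi<1\}$ is consistent.

Consistency is $\Pi_1$, which gives all claims except the last.

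Now let $\varphi$ be monadic, with $m$ occurrences of atoms, and suppose $\|\varphi\|<1$ over Ł. Round all atomic values down to multiples of $1/n$. Each connective is 1-Lipschitz in each argument, and quantifiers do not increase uniform errors. So $\|\varphi\|$ changes by at most $m/n$, and it stays below $1$ for large $n$. Identifying elements on which all predicates of $\varphi$ agree gives a finite rational countermodel. Thus failure of a monadic sentence over Ł is $\Sigma_1$. ∎

Since $\mathrm{TAUT}(K)=\bigcap_{*\in K}\mathrm{TAUT}(*)$, this completes the proof of Theorem A.

**Proof of Theorem B(1).** Let $d>0$ be an idempotent such that the restriction $\circ$ of $*$ to $[0,d]$ is isomorphic to G or Ł. We show that $*$ and $\circ$ have the same sets $\mathrm{SAT}$, $\mathrm{SAT}^+$ and $\mathrm{TAUT}^+$. The bounds then follow from Proposition 9 and (1).

The map $\pi(x)=\min(x,d)=x*d$ is onto $[0,d]$ and preserves products, suprema and infima. It also preserves residua, because for $z\le d$ we have $x*z\le y\iff\pi(x)*z\le\pi(y)$. Moreover, $\pi(x)=0$ only for $x=0$. This proves equality for $\mathrm{SAT}^+$ and $\mathrm{TAUT}^+$, and the inclusion $\mathrm{SAT}(*)\subseteq\mathrm{SAT}(\circ)$. It remains to prove the reverse inclusion.

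*The Gödel case.* Take a countable structure over G with $\|\varphi\|=1$. Choose $r\in(0,d)$ that is not the value of any formula at any tuple. Send values above $r$ to $1$, and fix those below $r$. This map preserves the Gödel operations. It is monotone and continuous away from $r$, so it preserves all suprema and infima that occur. On $[0,r)\cup\{1\}$ the operations of $*$ are the Gödel ones. Hence $\varphi\in\mathrm{SAT}(*)$.

*The Łukasiewicz case.* Take a structure $M$ over Ł with $\|\varphi\|=1$. On $M^{\mathbb N}$, interpret functions coordinatewise and predicates by limits along a nonprincipal ultrafilter. By induction, the value of each formula is the limit of its coordinate values, and all quantifiers are attained. For connectives this uses continuity. For quantifiers, choose a witness to within $1/n$ in coordinate $n$. Now map $[0,1)$ onto $[0,d)$ by the isomorphism, and send $1$ to $1$. This preserves the connectives and attained suprema and infima. Hence $\varphi\in\mathrm{SAT}(*)$. ∎

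## 6. Cancellative t-norms

In this section $N=N_2$. Weak cancellation forces labelled linear orders to be reverse well-orders, and every countable reverse well-order can be labelled over some cancellative t-norm. Well-orders and lexicographic products also occur in Horčík's structure theory of cancellative t-norms [10].

**Lemma 10.** Over a weakly cancellative t-norm, a $c$-labelled structure has no infinite sequence $a_0\prec a_1\prec\cdots$.

*Proof.* Let $u_n$ be the label of $a_n$, and choose $d\in(c,1)$. Since $\neg u_0\le c$, we have $u_0>0$. Since $(u_{n+1}\to u_n)\le c<d$, we have $u_{n+1}*d>u_n$. Put $u=\sup_nu_n$. Then $u*d\ge u_n$ for all $n$, so $u*d=u=u*1\ne0$. This contradicts weak cancellation. ∎

**Lemma 11.** Suppose $\sigma$ has a countable model in which $\succ$ well-orders the domain. Then $\Phi_N(\sigma)$ takes the value $0$ over some cancellative t-norm.

*Proof.* Let $\alpha$ be the order type of $\succ$, and let $r$ be its rank function. Thus $a\prec b$ if and only if $r(a)>r(b)$. Choose a countably infinite power $\kappa$ of $\omega$ with $\kappa>\alpha$, and put $\gamma=\kappa^\omega$, using ordinal exponentiation.

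Let $\#$ denote the natural (Hessenberg) sum of ordinals. It is commutative, associative and strictly increasing in each argument. If $\lambda$ is a power of $\omega$, then the ordinals below $\lambda$ are closed under $\#$, and $(\lambda\xi)\mathbin{\#}\zeta=\lambda\xi+\zeta$ for $\zeta<\lambda$.

*The t-norm.* Order $M=\gamma\times[0,\infty)$ lexicographically, with the ordinal coordinate first, and define
$$(\xi,x)+(\eta,y)=(\xi\mathbin{\#}\eta,\ x+y).$$
This is a commutative monoid whose addition is strictly increasing in each argument. A nonempty $Z\subseteq M$ has infimum $(\xi_0,\inf\{x:(\xi_0,x)\in Z\})$, where $\xi_0$ is the least first coordinate occurring in $Z$. Hence addition preserves nonempty infima.

The order $M$ is dense and conditionally complete, and has a least but no greatest element. It is separable because $\gamma$ is countable. By Cantor's characterization of real intervals, there is an order-reversing bijection $f:M\to(0,1]$. Put
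$$f(a)*f(b)=f(a+b),\qquad x*0=0*x=0.$$
This is a cancellative left-continuous t-norm, and $\neg x=0$ for all $x>0$.

*The labellings.* Write $[\xi]=f(\xi,0)$. For $i\ge1$ put
$$c_i=s_i=[\kappa^i],\qquad u^i_a=[\kappa^i\,r(a)].$$
Then $c_i<1$. Also $c_i\to0$, since the ordinals $\kappa^i$ are cofinal in $\gamma$.

Every $z>c_i$ has the form $f(\zeta,x)$ with $\zeta<\kappa^i$. If $a\prec b$, then
$$(\kappa^ir(b))\mathbin{\#}\zeta=\kappa^ir(b)+\zeta<\kappa^ir(a),$$
so $u^i_b*z>u^i_a$. Hence $(u^i_b\to u^i_a)\le c_i$. Since $\neg u^i_a=0$, the family $u^i$ is a $c_i$-labelling. It is $c_i$-separated by (2).

If $i<k$ and $\zeta<\kappa^k$, then $\kappa^i\mathbin{\#}\zeta<\kappa^k$. The same argument gives $(s_i\leftrightarrow s_k)\le c_k=\min(c_i,c_k)$. Lemma 4 now gives the value $0$. ∎

**Proof of Theorem C.** Let $Y$ be $\Sigma^1_2$-complete. Take $\sigma_e$ from Lemma 2(b), and put $\Phi_e=\Phi_N(\sigma_e)$.

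If $\Phi_e$ takes a value below $1$ over a weakly cancellative t-norm, then Lemmas 3 and 10 give a model of $\sigma_e$ in which $\succ$ is a well-order. So $e\in Y$. If $e\in Y$, then Lemma 11 gives $\Phi_e$ the value $0$ over a cancellative t-norm.

Thus, for either class $K$, the map $e\mapsto\Phi_e$ reduces the complement of $Y$ to $\mathrm{TAUT}(K)$ and to $\mathrm{TAUT}^+(K)$. The map $e\mapsto\neg\Phi_e$ reduces $Y$ to $\mathrm{SAT}(K)$ and to $\mathrm{SAT}^+(K)$. All these sentences are monadic. The upper bounds are given by Lemma 1. ∎

## 7. Continuum many logics

Let $W=W_1\dots W_k$ be a word in the letters Ł and Π. Say that $W$ *occurs* in a continuous t-norm if there are blocks $[p_i,q_i]$ of type $W_i$ with $q_i=p_{i+1}$ for $i<k$, and $q_k<1$.

Take unary predicates $P_i,U_i,C$, and define the sentences
$$a_i=\forall x\,P_ix,\qquad b_i=\exists x\,P_ix,\qquad m_i=\exists x\,U_ix,\qquad c=\exists x\,Cx,\qquad J_i=(m_i\to a_i)\to a_i.$$

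Let $H$ be the $\wedge$-conjunction of:

- $(c\to m_i)\to m_i$ and $a_i\to(a_i\,\&\,a_i)$, for all $i$;
- $b_i\leftrightarrow a_{i+1}$, for $i<k$;
- $J_i$, for those $i$ where $W_i$ is Π.

Let $B$ be the disjunction of:

- $c$ and all the $m_i$;
- $\exists x\,\big((P_ix\wedge m_i)\to(P_ix\,\&\,m_i)\big)$, for all $i$;
- $J_i$, for those $i$ where $W_i$ is Ł.

The sentence $\chi_W=H\to B$ is monadic and uses only the variable $x$.

**Lemma 12.** For a continuous t-norm $*$, we have $\chi_W\notin\mathrm{TAUT}(*)$ if and only if $W$ occurs in $*$.

*Proof.* We identify sentences with their values. For $m$ interior to a block $[p,q]$, (F2) gives
$$(c\to m)\to m=\begin{cases}\max(c,m)&\text{if }c<q,\\ 1&\text{if }c\ge q,\end{cases}\tag{4}$$
$$(m\to p)\to p=\begin{cases}m&\text{in a Łukasiewicz block},\\ 1&\text{in a product block}.\end{cases}\tag{5}$$
Equation (5) is the Lai–Zhang test.

Suppose $\|\chi_W\|<1$, and put $t=\|B\|$. Then $t<\|H\|\le1$. By the existential disjuncts of $B$ and (F1), $m_i$ and all values of $P_i$ are interior to one block $[p_i,q_i]$. Since $\max(c,m_i)\le t<\|H\|$, equation (4) gives $q_i\le c\le t<1$. By (F3),
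$$y<q_i\ \text{ and }\ (x\to y)>t\quad\Longrightarrow\quad x\le y.\tag{6}$$

We have $p_i\le a_i<q_i$. Applying (6) to the conjunct $a_i\to(a_i\,\&\,a_i)$ shows that $a_i$ is idempotent. So $a_i=p_i$.

For $i<k$, (6) first gives $b_i\le a_{i+1}$. In particular $b_i<q_{i+1}$, so (6) also gives $a_{i+1}\le b_i$. Thus $b_i=p_{i+1}$ is an idempotent in $(p_i,q_i]$, and $q_i=p_{i+1}$.

If $W_i$ is Π, then $J_i>t\ge m_i$. If $W_i$ is Ł, then $J_i\le t<1$. By (5), the $i$-th block has type $W_i$. So $W$ occurs.

Conversely, suppose that $W$ occurs. On the domain $\mathbb N$, let $P_i$ enumerate a dense subset of $(p_i,q_i)$. Let $U_i$ be constant with value in $(p_i,q_i)$, and let $C$ be constant with value $q_k$. Then $a_i=p_i$ and $b_i=q_i$. By (4), (5) and (F3), $\|H\|=1$ and $\|B\|=q_k<1$. ∎

**Proof of Theorem D.** Let $V_n$ be the word consisting of Ł, then $n+1$ letters Π, then Ł. Put $\chi_n=\chi_{V_n}$.

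Given $Y$, form the infinite word $Z_0Z_1\cdots$, where $Z_n=V_n$ if $n\notin Y$, and $Z_n$ is the single letter Ł if $n\in Y$. Let $*$ be the ordinal sum whose blocks are $[1-2^{-j},1-2^{-j-1}]$ for $j\ge0$, with types given by the successive letters of this word. Then $V_n$ occurs in $*$ if and only if $n\notin Y$. Lemma 12 finishes the proof. ∎
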